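# Minkowski content of the cut points and double points of SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\kappa\in(4,8)$ we prove that the cut points and the double points of chordal SLE$_\kappa$ almost surely have nontrivial Minkowski content. We also prove that the Green's function for cut points exists, as conjectured by Zhan, and we compute it. The Minkowski content comes from a general criterion that needs no two-point estimate.

## 1. Introduction

Fix $\kappa\in(4,8)$ and put
$$\alpha=\frac{3\kappa}8-1,\qquad \beta=\frac{(12-\kappa)(4+\kappa)}{8\kappa},\qquad \lambda=\frac4\kappa .$$
Both $\alpha$ and $\beta$ lie in $(0,2)$. Constants $C,c>0$ may change from line to line. Outside Section 2 they depend only on $\kappa$.

Let $\gamma$ be a chordal SLE$_\kappa$. A time $t>0$ is a *cut time* if $\gamma[0,t)\cap\gamma(t,\infty)=\emptyset$, and $\mathcal C$ is the image of the set of cut times. Every double point lies in one of the sets $\mathcal D_t=\gamma[0,t]\cap\gamma[t,\infty)$.

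For a set $X$ and an exponent $\xi$, write
$$J_r(z)=r^{-\xi}\,\mathbf 1\{\operatorname{dist}(z,X)<r\}.$$
We say that $X$ has $(2-\xi)$-dimensional *Minkowski content measure* $\mu$ in an open set $U$ if $J_r(z)\,dz\to\mu$ vaguely on $U$ as $r\downarrow0$. This property is local. It is also preserved by a conformal map $\varphi$, under which $\mu$ becomes $\varphi_*(|\varphi'|^{2-\xi}\mu)$.

### Previous results

Miller and Wu [MW] proved that the cut points and the double points have dimensions $2-\alpha$ and $2-\beta$. Minkowski content is known to exist for the SLE trace (Lawler and Rezaei [LR]) and for the CLE gasket (Miller and Yuan [MY]). For cut points and pivotal points it is known at $\kappa=6$, through the relation with Brownian motion [HLLS, HLS]. For general $\kappa$, covariant measures on cut points were built indirectly by Cai and Li [CL] and by Kavvadias, Miller and Schoug [KMS]. The existence of the Minkowski content is recorded as open in [CL].

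Zhan proved sharp one-point estimates for the intersection of the two curves of a 2-SLE [Z2], and for the cut points of the union of $\gamma$ with two boundary arcs [Z1]. He proposed these as first steps towards the Minkowski content of double points and cut points. In [Z1] he also conjectured that $\mathcal C$ itself has a Green's function, with boundary exponent $1$, and he left its formula open.

### New results

For $z\in\mathbb H$, $y=\operatorname{Im}z$ and $x_1<0<x_2$, define
$$I=\frac{y^{\kappa/8}|x_1x_2|}{|z|}\left(\frac{x_2-x_1}{|z-x_1||z-x_2|}\right)^{\kappa/2}\left(\frac{(u_2-u_1)^2}{-u_1u_2}\right)^{\lambda}\prod_{j=1}^2\frac{(u_j-z)(u_j-\bar z)}{(u_j-x_1)^2(u_j-x_2)^2},$$
$$h(z;x_1,x_2)=\Big(\frac{\kappa-4}{8\pi}\Big)^2\int_{\Gamma_1}\int_{\Gamma_2}I\,du_2\,du_1 .$$
The contour $\Gamma_1$ runs from $z$ to $\bar z$ and crosses $\mathbb R$ once, to the left of $x_1$. The contour $\Gamma_2$ runs from $\bar z$ to $z$ and crosses $\mathbb R$ once, to the right of $x_2$. Together they form a Jordan curve. The $\lambda$-th power is positive when both $u_j$ are real.

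**Theorem 1.** Let $\gamma$ run from $0$ to $\infty$ in $\mathbb H$. For $0<r<y$,
$$\big|r^{-\alpha}\,\mathbb P(\operatorname{dist}(z,\mathcal C)<r)-G(z)\big|\le Cy^{-\alpha}(r/y)^c,$$
where, for a constant $c_0=c_0(\kappa)>0$,
$$G(z)=c_0\int_{-\infty}^0\int_0^\infty h(z;x_1,x_2)\,dx_2\,dx_1 .$$
Moreover $G(z)\asymp y^{-\alpha}\sin(\arg z)$.

**Theorem 2.** Let $\gamma$ run from $-1$ to $1$ in the unit disc $\mathbb D$. Then
$$\lim_{r\downarrow0}r^{-\alpha}\operatorname{Area}\{z\in\mathbb C:\operatorname{dist}(z,\mathcal C)<r\}$$
exists almost surely and in $L^1$, and almost surely lies in $(0,\infty)$. The set $\mathcal C$ almost surely has a non-atomic $(2-\alpha)$-dimensional Minkowski content measure in $\mathbb C$. Its intensity is $|\varphi'|^\alpha\,G\circ\varphi$ on $\mathbb D$, where $\varphi$ maps $(\mathbb D,-1,1)$ conformally onto $(\mathbb H,0,\infty)$.

**Theorem 3.** (a) Let $(\eta_1,\eta_2)$ be a 2-SLE$_\kappa$ in $D$. Almost surely $\eta_1\cap\eta_2$ has a non-atomic $(2-\beta)$-dimensional Minkowski content measure in $D$. Its intensity is the Green's function of [Z2].

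(b) Let $\gamma$ run from $0$ to $\infty$ in $\mathbb H$, parametrized by capacity. Almost surely, for all $t>0$, the set $\mathcal D_t$ has a non-atomic $(2-\beta)$-dimensional Minkowski content measure in $\mathbb H\setminus\{\gamma(t)\}$. For each fixed $t$ this measure is almost surely nonzero.

To our knowledge the existence statements are new for all $\kappa\ne6$, and the formula is new for all $\kappa$.

The route proposed in [Z1, Z2] goes through two-point Green's functions. Proposition 4 makes them unnecessary, and we do not construct them. We also do not compare our measures with those of [CL, KMS].

## 2. A one-point criterion for Minkowski content

The following proof borrows the treatment of local dependence from Stein's method.

**Proposition 4.** Let $X\subset\mathbb R^d$ be a random set, let $0<\xi<d$ and $\xi/d<\theta<1$, and let $K$ be compact. Suppose that for all small $r$ and all $r'\in[r/2,r]$,
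$$\int_K\mathbb E J_r(z)\,dz\le C,\qquad \int_K\mathbb E\Big|\mathbb E\big[J_r(z)-J_{r'}(z)\,\big|\,X\setminus B(z,r^\theta)\big]\Big|\,dz\le Cr^c.\tag{2.1}$$
Then $\mu_r=\mathbf 1_KJ_r\,dz$ almost surely converges weakly to a finite non-atomic measure $\mu$. For continuous $f$, $\mu_r(f)\to\mu(f)$ in $L^1$ at a polynomial rate.

*Proof.* Let $f$ be Borel with $|f|\le1$. Put $\Delta=J_r-J_{r'}$ and $S=\int_Kf\Delta$. Let $S_z$ be the same integral with $X$ replaced by $X\setminus B(z,r^\theta)$. The two integrands are $O(r^{-\xi})$ and agree outside $B(z,2r^\theta)$. Hence, deterministically,
$$|S-S_z|\le Cr^{d\theta-\xi}.$$
Let $\phi(s)=\max(-1,\min(1,s))$. Replacing $\phi(S)$ by $\phi(S_z)$ gives
$$\mathbb E\min(S^2,|S|)=\int_Kf(z)\,\mathbb E[\Delta(z)\phi(S)]\,dz\le\int_K|f(z)|\,e(z)\,dz,\tag{2.2}$$
where
$$e(z)=\mathbb E\big|\mathbb E[\Delta(z)\mid X\setminus B(z,r^\theta)]\big|+Cr^{d\theta-\xi}\,\mathbb E|\Delta(z)|.$$
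By (2.1), $\int_Ke\le Cr^b$ for some $b>0$. Thus $\mathbb E|S|\le Cr^{b/2}$. Summing over dyadic scales shows that $\mu_r(f)$ converges in $L^1$ at rate $r^{b/2}$.

The convergence is therefore almost sure along $r=n^{-4/b}$. The ratios of consecutive terms of this sequence tend to $1$, and $r^\xi\mu_r(f)$ is monotone in $r$ when $f\ge0$. So the convergence is almost sure as $r\downarrow0$. A countable dense family of continuous functions $f$ now gives weak convergence.

To exclude atoms, cover $K$ by open cubes $Q$ of side $2^{-m}$ with bounded overlap. By (2.2),
$$\sum_Q\mathbb P\big(|\mu_{2^{-k}}(Q)-\mu_{2^{-k-1}}(Q)|>2^{-kb/3}\big)\le C2^{-kb/3}.$$
Sum over $k\ge m$. Outside an event of probability $C2^{-mb/3}$, every $Q$ satisfies $\mu(Q)\le2^{-m(d-\xi)}+C2^{-mb/3}$. Let $m\to\infty$. ∎

## 3. Known facts about SLE

All domains are simply connected with locally connected boundary. Marked points and boundary arcs are understood as prime ends.

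**(F1)** SLE$_\kappa$ is reversible [MS] and has no triple points [MW]. In $\mathbb H$ it satisfies [AK]
$$\mathbb P(\gamma\cap B(1,\varepsilon)\neq\emptyset)\le C\varepsilon^{8/\kappa-1}.\tag{3.1}$$
We also use the following standard almost sure properties (see [L]). The curve misses any given point other than its endpoints. It visits each of the two boundary arcs in monotone order, in a set containing no interval. It hits both arcs at arbitrarily small times, so it cuts off its starting point at once and never returns there.

**(F2) Two-sided Markov property** [Z1, Theorem A.1]. Stop $\gamma$ at a stopping time, and stop its reversal at a stopping time of the reversal. Condition on the two pieces. On the event that neither tip lies on the other piece, the rest of $\gamma$ is an SLE$_\kappa$ between the tips in the remaining domain.

**(F3) Cut points with boundary arcs** [Z1, Theorem 1.1]. Let $\gamma$ run from $a_1$ to $a_2$ in $D$. Let $b_1,b_2$ divide the boundary into open arcs $A_1\ni a_1$ and $A_2\ni a_2$. Let $z\in D$ and $R=\operatorname{dist}(z,\partial D)$.

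Let $\tilde E_r$ be the event that $\gamma\cup A_1\cup A_2$ has a cut point in $B(z,r)$. That is, there is a cut time $t$ with $\gamma(t)\in B(z,r)$ such that $\gamma$ avoids $A_2$ before $t$ and avoids $A_1$ after $t$. Let $f:D\to\mathbb D$ be conformal with $f(z)=0$. Put $[p,q]=|f(p)-f(q)|/2$ and
$$\Lambda=[a_1,a_2]^{2\lambda-1}[b_1,b_2]^{(\kappa-4)^2/(2\kappa)}\prod_{j,k}[a_j,b_k]^{1-\lambda}.$$
There is $C_0=C_0(\kappa)>0$ such that, for $r\le R$,
$$\big|r^{-\alpha}\mathbb P(\tilde E_r)-C_0|f'(z)|^\alpha\Lambda\big|\le CR^{-\alpha}(r/R)^c.$$
This is stated in [Z1] for Jordan domains. Koebe's distortion theorem extends it to all $D$, with $\gamma$ viewed in the prime end closure.

**(F4) 2-SLE.** A 2-SLE$_\kappa$ is a pair of curves joining two non-crossing pairs of boundary points. Given either curve, the other is an SLE$_\kappa$ in the complementary component adjacent to its endpoints. This property determines the law [MSW, Appendix A]. By [Z2, Theorems 1.1 and 1.2], there is an explicit function $G^{(2)}>0$ such that, for $r\le R$,
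$$\mathbb P(\text{both curves meet }\overline{B}(z,r))\le C(r/R)^\beta,$$
$$\big|r^{-\beta}\mathbb P(\operatorname{dist}(z,\eta_1\cap\eta_2)<r)-G^{(2)}(z)\big|\le CR^{-\beta}(r/R)^c .$$

## 4. Exploring towards a point

### 4.1 Confinement

We need a bound that is uniform over rough domains. It is close in spirit to the crossing estimates of [KS].

**Lemma 5.** Let $\Xi$ be the trace of an SLE$_\kappa$ or a 2-SLE$_\kappa$ in $\Omega$. Suppose any two marked points are joined by a crosscut of diameter at most $\delta$. Then $\mathbb P(\operatorname{diam}\Xi\ge\rho)\le C(\delta/\rho)^c$.

*Proof.* Take a boundary arc between consecutive marked points $a,b$. Let $f$ map the strip $\{0<\operatorname{Im}\zeta<\pi\}$ conformally onto $\Omega$, with $\mathbb R$ going onto this arc. By the Gehring–Hayman theorem [P, Theorem 4.20], the image of the midline lies in $B(a,K\delta)$ for a universal $K$. Put $F=\log\frac{f-a}{K\delta}$.

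Tile the lower half of the strip by the squares
$$Q=[j\ell_n,(j+1)\ell_n]\times[\ell_n,2\ell_n],\qquad \ell_n=2^{-n}\pi/4,\quad n\ge0,\ j\in\mathbb Z,$$
and call $n$ the level of $Q$. Call $Q$ *active* if $f^{-1}(\Xi\cap\Omega)$ has a point in $Q$ or vertically below $Q$. Suppose that
$$\mathbb P(Q\text{ is active})\le C2^{-cn}.\tag{4.1}$$

Fix $L\ge1$. Let $d_Q=\operatorname{diam}F(Q)$ if $F(Q)$ meets $\{0\le\operatorname{Re}\le L\}$, and let $d_Q=0$ otherwise. Since $e^F$ is injective, the image of $F$ meets each vertical line in length at most $2\pi$. Koebe's theorems give $d_Q\le C$ and $d_Q^2\le C\operatorname{Area}F(Q)$. Hence $\sum_Qd_Q^2\le C_1L$.

Let $m_n^2$ be the sum of $d_Q^2$ over the active squares of level $n$. Suppose $\operatorname{Re}F>L$ at a point of $f^{-1}(\Xi\cap\Omega)$ in the lower half of the strip. The vertical segment from the midline to that point is covered by active squares, at most one per level. So $\sum_nm_n\ge L$. For $N=\lfloor L/(4C_1)\rfloor$, Cauchy–Schwarz and (4.1) give
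$$\sum_{n<N}m_n\le L/2,\qquad \mathbb E\sum_{n\ge N}m_n\le C\sqrt L\,2^{-cN/2}.$$
Thus, except with probability $Ce^{-cL}$, the part of $\Xi$ between the arc and the hyperbolic geodesic from $a$ to $b$ lies within distance $K\delta e^L$ of $a$.

For one curve, (4.1) follows from (3.1). Applying the conclusion to both arcs proves the lemma in this case.

For a 2-SLE, first let $\Omega=\mathbb H$, with all marked points in $[0,1]$. If the interval between the endpoints of one curve contains no other marked point, then the other curve avoids that interval. By the one-curve case, the first curve has diameter less than $\sqrt\rho$ except with probability $C\rho^{-c}$. This applies to at least one of the two curves. When that curve has diameter less than $\sqrt\rho$, the endpoints of the other are joined in its complement by a crosscut of diameter $O(\sqrt\rho)$. A second use of the one-curve case gives $\mathbb P(\operatorname{diam}\Xi\ge\rho)\le C\rho^{-c}$.

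The map $\zeta\mapsto1/(1-e^{\zeta-j\ell_n})$ turns this bound into (4.1) for every 2-SLE. Apply the conclusion to all four arcs. The remaining region is bounded by four geodesics, so it has diameter $O(\delta)$. ∎

### 4.2 Inner and outer pieces

We treat two models together, in $D=\mathbb D$ or $D=\mathbb H$:

- **(C)** one curve $\gamma$, with $X=\mathcal C$ and $\xi=\alpha$;
- **(I)** a 2-SLE, with $X=\eta_1\cap\eta_2$ and $\xi=\beta$.

Fix $z\in D$. Let $R=\operatorname{dist}(z,\partial D)$ and $E_r=\{\operatorname{dist}(z,X)<r\}$. For $\delta<R$, cut each curve at its first and last visits to $\overline B(z,\delta)$. This produces an *inner piece* and two *outer pieces*. A curve that misses the disc is entirely outer. Let $\mathcal G_\delta$ be the $\sigma$-field generated by the outer pieces.

In model (C), let $N_\delta$ be the event that $\gamma$ meets the disc and that its initial and final outer pieces $\gamma^-,\gamma^+$ are disjoint. In model (I), let $N_\delta$ be the event that both curves meet the disc. Then $E_r\subset N_r\subset N_\delta$ for $r\le\delta$.

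On $N_\delta$, let $D_\delta$ be the component containing $z$ of $D$ minus the outer pieces. It is simply connected, and $\operatorname{dist}(z,\partial D_\delta)=\delta$.

**Lemma 6.** Given $\mathcal G_\delta$, on $N_\delta$, the inner pieces form an SLE$_\kappa$ (respectively a 2-SLE$_\kappa$) in $D_\delta$ between the tips of the outer pieces.

*Proof.* Consider the point where one curve first hits the disc. In model (I), the other curve almost surely misses this point by (F1), and we then condition on the other curve. The point has not been visited before. It is therefore a single prime end of the remaining domain, reached along the radius of the disc. By (F1), the curve crosses this radius at once and never returns to the point. The same holds for the reversed curve. So the tips are distinct, each is visited only once, and (F2) applies.

This settles model (C). In model (I), it shows that each inner piece, given $\mathcal G_\delta$ and the other inner piece, is an SLE$_\kappa$ in the appropriate component of $D_\delta$ minus that piece. The uniqueness in (F4) finishes the proof. ∎

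Let $O_{\delta,\rho}$ be the event that $N_\delta$ occurs and some inner piece is not contained in $B(z,\rho)$. The tips are joined by chords of the disc, so Lemma 5 gives
$$\mathbb P(O_{\delta,\rho})\le C(\delta/\rho)^c\,\mathbb P(N_\delta).\tag{4.2}$$
Let $U_{\delta,\rho}\subset O_{\delta,\rho}$ be the event that $N_\delta$ occurs and $B(z,\rho)$ is exited by a part of the curves that is inner at radius $\delta$ but outer at radius $\delta/2$. Note that $U_{\delta,\rho}\in\mathcal G_{\delta/2}$.

In model (C), on $N_\delta$, the boundary of $D_\delta$ consists of four arcs. One lies on $\gamma^-$ and one lies on $\gamma^+$. Between them are two open arcs of $\partial D$, which we call the *gaps*. Choose $b_1,b_2$, one in each gap, and let $\tilde E_r$ be the event of (F3) for the inner piece. For $r\le\delta$, almost surely,
$$\tilde E_r\subset E_r\subset\tilde E_r\cup O_{\delta,R}.\tag{4.3}$$
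Indeed, on $\tilde E_r$ the two halves of the inner piece touch $\partial D_\delta$ only in $A_1$ and $A_2$ respectively, and these arcs occupy disjoint subsets of the plane. Conversely, if the inner piece avoids the gaps, then it touches $A_1$ only on $\gamma^-$ and $A_2$ only on $\gamma^+$.

### 4.3 One-point estimates

**Lemma 7.** In every domain, $\mathbb P(N_r)\le C(r/R)^\xi$. Consequently, for $r\le\delta<R$,
$$\mathbb P(N_r\mid\mathcal G_\delta)\le C(r/\delta)^\xi\,\mathbf 1_{N_\delta}.\tag{4.4}$$

*Proof.* The second claim follows from the first and Lemma 6. For model (I), the first claim is in (F4). For model (C), the event $N_r$ grows when the disc is replaced by a larger closed set. By the Schwarz lemma we may therefore take $D=\mathbb D$ and $z=0$.

*Step 1: with boundary arcs.* Add $b_1,b_2$ as in (F3). Let $\tilde N_r\subset N_r$ be the event that, in addition, $\gamma^-$ avoids $A_2$ and $\gamma^+$ avoids $A_1$. We claim that $\mathbb P(\tilde N_r)\le Cr^\alpha$, uniformly in the marked points.

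First, $\mathbb P(\tilde N_{1/2})\to0$ as $\Lambda\to0$. Along a subsequence there are two cases.

- If $|a_1-a_2|\to0$, then the probability of reaching $\overline B(0,1/2)$ tends to $0$.
- Otherwise $a_1,a_2$ stay apart and some $|a_j-b_k|\to0$. By (F1), with probability tending to $1$, the curve started from $a_j$ hits $A_{3-j}$ before $\overline B(0,1/2)$.

Fix $\Lambda_0>0$ such that $\mathbb P(\tilde N_{1/2})\le2^{-\alpha-1}$ whenever $\Lambda\le\Lambda_0$.

On $\tilde N_\delta$ the points $b_1,b_2$ lie in the gaps. Let $\Lambda_\delta$ be the factor $\Lambda$ of the resulting configuration in $D_\delta$. The event $\tilde E_r$ for the inner piece implies $\tilde E_r$ for $\gamma$. So (F3), Fatou's lemma and Koebe's theorem give $\mathbb E[\Lambda_\delta;\tilde N_\delta]\le(4\delta)^\alpha$. Splitting according to whether $\Lambda_\delta\le\Lambda_0$, we get
$$\mathbb P(\tilde N_{\delta/2})\le2^{-\alpha-1}\,\mathbb P(\tilde N_\delta)+\Lambda_0^{-1}(4\delta)^\alpha .$$
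Iteration proves the claim.

*Step 2: removing the arcs.* Put $\delta_k=2^{-k}$ and $U_k=U_{\delta_k,1}$ for $k\ge1$. Let $U_0$ be the sure event. On $N_{\delta_n}$, let $k<n$ be the largest index for which $U_k$ occurs. The parts of $\gamma$ that are inner at radius $\delta_{k+1}$ and outer at radius $\delta_n$ then avoid $\partial\mathbb D$. Hence the inner piece in $D_{\delta_{k+1}}$ realizes $\tilde N_{\delta_n}$, with $b_1,b_2$ the midpoints of the gaps. By Step 1, this has conditional probability at most $C2^{-\alpha(n-k)}$ given $\mathcal G_{\delta_{k+1}}$.

By (4.2), the numbers $q_n=2^{\alpha n}\mathbb P(N_{\delta_n})$ therefore satisfy
$$q_n\le C+C\sum_{k=1}^{n-1}2^{-ck}q_k .$$
It follows that $q_n\le C\prod_{k\ge1}(1+C2^{-ck})<\infty$. ∎

**Lemma 8.** For $r\le\delta<R$ and $\rho\ge\delta$, we have $\mathbb P(N_r\cap O_{\delta,\rho})\le C(r/R)^\xi(\delta/\rho)^c$.

*Proof.* Put $\delta_k=2^{-k}\delta$ and choose $n$ with $\delta_{n+1}<r\le\delta_n$. On $N_r\cap O_{\delta,\rho}$, either $O_{\delta_n,\rho}$ occurs or $U_{\delta_k,\rho}$ occurs for some $k<n$. By (4.2) and Lemma 7,
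$$\mathbb P(N_r\cap U_{\delta_k,\rho})\le C(r/\delta_k)^\xi(\delta_k/\rho)^c(\delta_k/R)^\xi .$$
The same bound with $k=n$ holds for $\mathbb P(O_{\delta_n,\rho})$. Sum over $k$. ∎

**Lemma 9.** For $\delta<R$ there is a $\mathcal G_\delta$-measurable variable $M_\delta$ such that, for all $r\le\delta$,
$$\mathbb E\big|\mathbb E[J_r(z)\mid\mathcal G_\delta]-M_\delta\big|\le CR^{-\xi}\big((r/\delta)^c+(\delta/R)^c\big).$$

*Proof.* On $N_\delta$, let $M_\delta$ be the Green's function of (F3) or (F4) for the configuration in $D_\delta$. Off $N_\delta$, let $M_\delta=0$. The error term in (F3) or (F4) contributes at most $C\delta^{-\xi}(r/\delta)^c\,\mathbb P(N_\delta)$, and Lemma 7 applies. In model (C), (4.3) gives the further error $r^{-\alpha}\mathbb P(N_r\cap O_{\delta,R})$, and Lemma 8 applies. ∎

Take $\delta=\sqrt{rR}$ and apply Lemma 9 to all radii $r'\le r$. In model (C) this shows that
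$$G(z):=\lim_{r\downarrow0}\mathbb EJ_r(z)$$
exists, with the rate stated in Theorem 1.

From now on fix $\theta=(2+\xi)/4$, which lies in $(\xi/2,1)$.

**Lemma 10.** If $r^\theta\le R\le1$, $r<1$ and $r'\in[r/2,r]$, then
$$\mathbb E\Big|\mathbb E\big[J_r(z)-J_{r'}(z)\,\big|\,X\setminus B(z,r^\theta)\big]\Big|\le CR^{-\xi}r^c .$$

*Proof.* Put $\rho=r^\theta$, $\delta=r^{2/3}\rho^{1/3}$, $\delta'=r^{1/3}\rho^{2/3}$ and $O=O_{\delta,\delta'}\cup O_{\delta',\rho}$. We construct a $\mathcal G_\delta$-measurable set $X^*$ that agrees with $X$ outside $B(z,\rho)$ on $N_r\setminus O$.

In model (I), let $X^*$ be the intersection of the outer pieces of $\eta_1$ with those of $\eta_2$.

In model (C), call a time *outer* if it belongs to an outer piece at radius $\delta$. Let $X^*$ consist of the points $\gamma(t)$, with $t$ outer, such that $\gamma(s)\ne\gamma(s')$ for all outer times $s<t<s'$. Work on $N_r\setminus O$ and suppose $\gamma(t)\notin B(z,\rho)$. Then $t$ comes before the first visit to $\overline B(z,\delta')$ or after the last one. By symmetry, assume the former. Then $\gamma[0,t)$ is disjoint from the inner piece at radius $\delta$, which lies in $B(z,\delta')$. So that piece plays no role in deciding whether $t$ is a cut time, and $X^*$ has the required property.

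Write $\Delta=J_r(z)-J_{r'}(z)$, which vanishes off $N_r$. For any measurable $\Psi$ with $|\Psi|\le1$,
$$\big|\mathbb E[\Delta\,\Psi(X\setminus B(z,\rho))]\big|\le\mathbb E\big|\mathbb E[\Delta\mid\mathcal G_\delta]\big|+Cr^{-\xi}\,\mathbb P(N_r\cap O).$$
By Lemmas 8 and 9, the right side is at most $CR^{-\xi}(r/\rho)^c$. ∎

**Proof of Theorem 3(a).** By conformal covariance, take $D=\mathbb D$. Lemmas 7 and 10 verify (2.1) on every compact subset of $\mathbb D$. Apply Proposition 4. The intensity is given by (F4) and the $L^1$ convergence. ∎

## 5. The formula for the Green's function

Work in $\mathbb H$ with $a_1=0$ and $a_2=\infty$, and place $b_1,b_2$ at $v_1<0<v_2$. Using $f(u)=(u-z)/(u-\bar z)$, the Green's function in (F3) becomes $c_0Z$, where $c_0=2^{-\alpha}C_0$ and
$$Z(z;v_1,v_2)=\frac{y^{\kappa/8}}{|z|}\,(v_2-v_1)^{\kappa/2+2\lambda-4}\prod_{j=1}^2|v_j|^{1-\lambda}|z-v_j|^{2-\kappa/2}.$$
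For $v_1\le0\le v_2$, define
$$H(z;v_1,v_2)=\int_{-\infty}^{v_1}\int_{v_2}^\infty h(z;x_1,x_2)\,dx_2\,dx_1 .$$
We show that $H$ gives a martingale that continues through the times when $\gamma$ hits $\mathbb R$, and that $H$ is close to $Z$ once $\gamma$ is close to $z$. The integral is of Dotsenko–Fateev type [DF], with screening charges of both kinds. See [D, LV] for earlier uses of screening integrals in SLE.

**Lemma 11.** We have $\iint|h|\,dx_1dx_2\le Cy^{-\alpha}\sin(\arg z)$. On $\{v_1\le w\le v_2\}$, the function $H(z-w;v_1-w,v_2-w)$ is $C^2$ in $w$ and $C^1$ in the other variables, up to the boundary.

*Proof.* Put $x_0=\operatorname{Re}z$ and $d_j=|z-x_j|$. Let $d=\max(d_1,d_2)$ and $m=\min(d_1,d_2)$. Note that $|z|\le d$.

Choose contours symmetric about $\mathbb R$. The upper half of $\Gamma_j$ consists of the vertical segment from $z$ to $x_0+2id_j$ and the quarter circle about $x_0$ from there to $x_0+(-1)^j2d_j$. The overlap of the vertical segments is allowed by continuity. On these contours,
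$$|u-p|\ge c\,(|z-p|+|u-x_0|)\quad\text{for }p\in\{x_1,0,x_2\},\qquad |u-z||u-\bar z|\le4|u-x_0|^2 .$$
So each of the two rational factors in $I$ is $O(d^{-2})$. Also $|u_1-u_2|\le4d$, and
$$\int_{\Gamma_j}|u|^{-\lambda}|du|\le Cd_j(|z|+d_j)^{-\lambda}.$$
Using $|x_j|\le|z|+d_j$ and $x_2-x_1\le2d$, we obtain
$$|h|\le C\,y^{\kappa/8}|z|^{-1}\,d^{\lambda-2}(|z|+m)^{1-\lambda}m^{1-\kappa/2}.\tag{5.1}$$
Integrate first over the variable that realizes $d$. Since $d\ge(|z|+m)/2$, this cancels the factor $(|z|+m)^{1-\lambda}$. The remaining integral is at most $\int_{\mathbb R}|z-x|^{1-\kappa/2}dx=Cy^{2-\kappa/2}$. The total is at most $Cy^{1-\alpha}/|z|$, as claimed.

After translating all variables, $w$ enters $I$ only through
$$(w-x_1)(x_2-w)\,|z-w|^{-1}\big((w-u_1)(u_2-w)\big)^{-\lambda},$$
and $|u_j-w|\ge cy$ on the contours. Differentiating once in $z$ or $\bar z$ produces no endpoint terms, because $I$ vanishes at $u_j=z,\bar z$. So these first derivatives, and the first two $w$-derivatives, also satisfy (5.1), with a constant that is locally bounded in $(z,w)$. Dominated convergence gives the stated regularity. ∎

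Put
$$\mathcal A=\frac\kappa2\partial_w^2+\sum_{p\in\{z,\bar z\}}\Big(\frac2{p-w}\partial_p-\frac\alpha{(p-w)^2}\Big).$$

**Lemma 12.** For $v_1<w<v_2$, the function $H(z-w;v_1-w,v_2-w)$ is annihilated by $\mathcal A+\sum_j\frac2{v_j-w}\partial_{v_j}$.

*Proof.* Direct differentiation, as in [SW], shows that
$$\prod_i(p_i-w)^{\rho_i/\kappa}\prod_{i<j}(p_i-p_j)^{\rho_i\rho_j/(2\kappa)}$$
is annihilated by
$$\frac\kappa2\partial_w^2+\sum_i\Big(\frac2{p_i-w}\partial_{p_i}-\frac{\rho_i(\rho_i+4-\kappa)}{2\kappa(p_i-w)^2}\Big).$$
Up to a constant, the translated $I$ is this product, with $\rho=-\kappa/2$ at $z$ and $\bar z$, $\rho=\kappa$ at each $x_j$, and $\rho=-4$ at each $u_j$. The corresponding values of $\rho(\rho+4-\kappa)/(2\kappa)$ are $\alpha$, $2$ and $2$. Hence
$$\mathcal AI+\sum_{p\in\{x_1,x_2,u_1,u_2\}}\partial_p\Big(\frac{2I}{p-w}\Big)=0 .$$
Integrate in all four variables. The $u_j$-derivatives contribute nothing, since $I$ vanishes at the ends of the contours. The $x_j$-derivatives contribute $\frac2{v_j-w}\partial_{v_j}H$. By (5.1) there is no contribution from infinity. ∎

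**Lemma 13.** If $L=\min_j|v_j|/|z|\ge2$, then $H=(1+O(L^{\lambda-3}))\,Z$.

*Proof.* By scaling, take $|z|=1$. Deform each $\Gamma_j$ into an arc of the unit circle and the positively oriented circle $|u_j-x_j|=|x_j|/4$. This splits $h$ into four terms.

As a function of $(x_2,u_2)$, the integrand is a multiple of $(u_2-x_2)^{-2}A(x_2)A(u_2)^{-\lambda}$, where
$$A(x)=x\,(x-x_1)^{\kappa/2}\big((x-z)(x-\bar z)\big)^{-\kappa/4}(x-u_1)^{-2}.$$
The residue of this expression at $u_2=x_2$ is $-\frac\lambda{1-\lambda}\partial_{x_2}A(x_2)^{1-\lambda}$. The function being differentiated has the same structure in $(x_1,u_1)$. Taking the second residue gives $(\frac\lambda{1-\lambda})^2\partial_{x_1}\partial_{x_2}Z$. Since $\frac\lambda{1-\lambda}=\frac4{\kappa-4}$, the term with both circles contributes exactly $-\partial_{x_1}\partial_{x_2}Z$ to $h$.

With $m=\min_j|x_j|\ge2$, we have
$$Z(z;x_1,x_2)\asymp y^{\kappa/8}|x_1x_2|^{\lambda-1}m^{4-2\lambda-\kappa/2}.\tag{5.2}$$
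This tends to $0$ as either $|x_j|\to\infty$. So the term with both circles contributes exactly $Z(z;v_1,v_2)$ to $H$.

In the other three terms some $u_k$ lies on the unit circle, where its rational factor is $O(|x_1x_2|^{-2})$. On the circle about $x_j$, the rational factor is $O((x_2-x_1)^{-2})$, the length is $O(|x_j|)$, and the $\lambda$-th power is $O(|x_j|^\lambda)$. These three terms are therefore bounded by
$$Cy^{\kappa/8}|x_1x_2|^{\lambda-2}m^{1-\lambda-\kappa/2}.$$
Their integral is at most $Cy^{\kappa/8}|v_1v_2|^{\lambda-1}L^{1-\lambda-\kappa/2}$. Compare this with (5.2). ∎

**End of the proof of Theorem 1.** Let $g_t:\mathbb H_t\to\mathbb H$ be the Loewner maps and $W_t$ the driving function. Let $V_1(t)\le W_t\le V_2(t)$ be the images of the two extreme real points of the hull. Each $|V_j-W|/\sqrt\kappa$ is a Bessel process of dimension $1+\lambda>1$. So $dV_j=2\,dt/(V_j-W_t)$, with no singular part, and $V_j\ne W$ at almost every time.

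Put $z_t=g_t(z)-W_t$ and $v_j(t)=V_j(t)-W_t$. By Lemmas 11 and 12 and Itô's formula,
$$\mathcal M_t=|g_t'(z)|^\alpha H(z_t;v_1(t),v_2(t))$$
is a local martingale until $z$ is swallowed.

Let $\sigma$ be the hitting time of $\overline B(z,\delta)$, where $\delta<y$. Before $\sigma$, Lemma 11 and the Schwarz lemma give $|\mathcal M_t|\le C\delta^{-\alpha}\sin(\arg z_t)$. The sine tends to $0$ at the swallowing time of $z$. Optional stopping gives
$$H(z;0,0)=\mathbb E[\mathcal M_\sigma;\sigma<\infty].$$

The radius from $\gamma(\sigma)$ to $z$ has extremal distance at least $\frac1{2\pi}\log(y/\delta)$ from $\mathbb R$. Its image under $g_\sigma-W_\sigma$ joins $0$ to $z_\sigma$. Hence $\min_j|v_j(\sigma)|/|z_\sigma|\to\infty$ uniformly as $\delta\to0$. Put
$$Z_\sigma=|g_\sigma'(z)|^\alpha Z(z_\sigma;v_1(\sigma),v_2(\sigma)).$$
By Lemma 13, $\mathbb E[Z_\sigma;\sigma<\infty]\to H(z;0,0)$.

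Now apply (F3) to $\gamma[\sigma,\infty)$ in $\mathbb H_\sigma$, taking for $A_1$ the boundary arc that lies on $\gamma[0,\sigma]$. Then $r^{-\alpha}\mathbb P(\tilde E_r)\to c_0\,\mathbb E[Z_\sigma;\sigma<\infty]$ as $r\to0$. As in (4.3), $\tilde E_r\subset E_r\subset\tilde E_r\cup O_{\delta,y}$. Lemma 8 therefore gives
$$\big|G(z)-c_0\,\mathbb E[Z_\sigma;\sigma<\infty]\big|\le Cy^{-\alpha}(\delta/y)^c .$$
Letting $\delta\to0$ yields $G(z)=c_0H(z;0,0)$.

The upper bound on $G$ is Lemma 11. For the lower bound, (F3) gives $G(z)\ge c_0Z(z;-|z|,|z|)=c\,y^{-\alpha}\sin(\arg z)$. ∎

## 6. The content of the whole cut set

To prove Theorem 2 we must control the boundary. In $\mathbb H$, let $B_\varepsilon$ be the closed half-disc of radius $\varepsilon<1/2$ about $1$. Define $N^\partial_\varepsilon$ like $N_\delta$, using $B_\varepsilon$ in place of the disc.

**Lemma 14.** $\mathbb P(N^\partial_\varepsilon)\le C\varepsilon$.

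*Proof.* Lemma 6 holds for $B_\varepsilon$ with the same proof. One gap contains $(1-\varepsilon,1+\varepsilon)$. The other, the far gap, lies in $(-\infty,0)$. Take $z=1+i\varepsilon/2$ and $b_1=1$, and let $b_2$ be the midpoint of the far gap. Let $\Lambda$ be the factor in (F3) for the inner piece. The first inclusion in (4.3), Fatou's lemma and Theorem 1 give
$$\mathbb E[\Lambda;N^\partial_\varepsilon]\le C\varepsilon^\alpha G(z)\le C\varepsilon .$$

Map the inner domain to $\mathbb D$ with $z\mapsto0$. The boundary arc complementary to $(1-\varepsilon,1+\varepsilon)$ has harmonic measure at least $c$. Its extremal distance from $B_{\varepsilon/2}$ is also at least $c$. So the image of $B_{\varepsilon/2}$, which contains the image of $b_1$, stays at distance at least $c$ from the images of both tips. By Beurling's estimate, the image of the far gap has length $O(\sqrt\varepsilon)$.

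Let $\Lambda$ and $\varepsilon$ tend to $0$, and argue as in Step 1 of Lemma 7. If the tips merge, the inner piece is unlikely to reach $B_{\varepsilon/2}$. Otherwise one tip approaches the far gap. The curve from that tip is then likely to hit the other outer piece before reaching $B_{\varepsilon/2}$.

Thus, for small $\varepsilon$ and a small fixed $\Lambda_0$, the conditional probability of $N^\partial_{\varepsilon/2}$ is at most $1/4$ on $\{\Lambda\le\Lambda_0\}$. Hence $\mathbb P(N^\partial_{\varepsilon/2})\le\frac14\mathbb P(N^\partial_\varepsilon)+C\varepsilon$. Iterate. ∎

**Proof of Theorem 2.** For $0<|z|\le2$, put $R=|1-|z||$, $s=\max(r,R)$ and $\ell=\operatorname{dist}(z/|z|,\{\pm1\})$. Then
$$\mathbb EJ_r(z)\le Cs^{-\alpha}\min(1,s/\ell).$$
For $r\ge R/2$ this is Lemma 14, after a Möbius map. For $r<R/2$ we may assume $z\in\mathbb D$. We then apply (4.4) with $\delta=R/2$, and bound $\mathbb P(N_{R/2})$ by Lemma 14.

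Integrating gives, for $r\le\varepsilon\le1$,
$$\int_{\{R\le\varepsilon\}}\mathbb EJ_r(z)\,dz\le C\varepsilon^{2-\alpha}\log(2/\varepsilon).\tag{6.1}$$
With $\varepsilon=1$ this is the first condition in (2.1) for $K=\overline B(0,2)$. For the second condition, take $\varepsilon=r^b$ with $b>0$ small. Use (6.1) on $\{R\le\varepsilon\}$ and Lemma 10 on the rest of $\mathbb D$.

Proposition 4 now gives the convergence and the absence of atoms. Theorem 1 and (6.1) identify the intensity.

In particular, the measure is nonzero with positive probability. Transferred to $\mathbb H$, this event is invariant under Brownian scaling of the driving function. Brownian scaling is ergodic, so the event has probability one. ∎

## 7. Double points of a single curve

We prove Theorem 3(b). Consider a double point $p=\gamma(s)=\gamma(s')\in\mathbb H$, with $s<s'$. Let $I,I'$ be closed time intervals with disjoint interiors, containing $s$ and $s'$ respectively in their interiors. Since there are no triple points, the germ of $\gamma(I)\cap\gamma(I')$ at $p$ does not depend on $I,I'$. Call $p$ *good* if this germ has a non-atomic $(2-\beta)$-dimensional content measure near $p$. By locality, the existence statement follows once we show that almost surely every double point in $\mathbb H$ is good.

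*Step 1: loops containing a boundary excursion.* Fix a rational $x\ne0$, say $x>0$. Let $S$ be the last visit to $[0,x]$ and $T$ the first visit to $[x,\infty)$. Put $e=\gamma[S,T]$, and let $\Omega$ be the unbounded component of $\mathbb H\setminus e$.

Given $e$, on the event that $e$ misses $(-\infty,0]$, the pair $(\gamma[0,S],\gamma[T,\infty))$ is a 2-SLE in $\Omega$. Indeed, one conditional law is given by the Markov property at $T$, and the other by the Markov property of the reversed curve at $S$.

Suppose $s<S<T<s'$. Then $p\notin e$, as there are no triple points. So $p$ lies both in $\Omega$ and in the component of $\mathbb H\setminus e$ adjacent to $0$. This forces $e$ to miss $(-\infty,0]$. By Theorem 3(a), almost surely all such points $p$ are good.

*Step 2: resampling the loop.* Let $\mathcal Q$ be the family of first hitting times of closed rational discs in $\mathbb H$. Let $\mathcal Q'$ be the family of last visit times of these discs. Both families are dense in time. By the proof of Lemma 6, the points visited at these times are almost surely not double points.

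Fix $q,q'\in\mathcal Q$ and $u\in\mathcal Q'$. When $q<q'<u<\infty$, (F2) says that $\gamma[q',u]$, given the two outer pieces, is an SLE in the remaining domain $D'$. Let $A$ be the event that these inequalities hold and $D'$ shares a boundary arc with $\mathbb H_q$. Sharing an arc means that $g_q(D')$ contains a half-disc centred on $\mathbb R$. Put
$$Y=\gamma[q,q']\cap\gamma[u,\infty).$$
Both $A$ and $Y$ are determined by the outer pieces.

On $A$, with positive conditional probability, $\gamma[q',u]$ hits the shared arc at two distinct points. In that case, consider the SLE $g_q(\gamma(q+\cdot))-W_q$. For some rational $x$, its excursion from Step 1 is traced while $\gamma$ runs through $(q',u)$. Also $Y\cap\mathbb H\subset\mathbb H_q$, as there are no triple points. By Step 1 and conformal covariance, $Y$ then has a non-atomic content measure in $\mathbb H$.

This last property depends only on the outer pieces. It therefore holds almost surely on all of $A$.

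*Step 3: every double point is covered.* Given $s<s'$, choose $u\in\mathcal Q'$ between them. Let $\psi$ map $(\mathbb H,0,\infty)$ conformally onto the component of $\mathbb H\setminus\gamma[u,\infty)$ adjacent to $0$, with marked points $0$ and $\gamma(u)$. By reversibility, $\gamma=\psi\circ\hat\gamma$ on $[0,u]$, where $\hat\gamma$ is a time-changed SLE.

Since $p\in\gamma[u,\infty)$, the point $\hat\gamma(s)$ is real and nonzero, say positive. By continuity we can choose $q<s<q'<u$, with $q,q'\in\mathcal Q$, such that $\hat\gamma[q,q']$ misses $(-\infty,0]$.

The unbounded components of $\mathbb H\setminus\hat\gamma[0,q]$ and $\mathbb H\setminus\hat\gamma[0,q']$ then agree near the prime end at the leftmost real point of $\hat\gamma[0,q]$. So they share a boundary arc lying on $\hat\gamma[0,q]$. Since $\hat\gamma\cap\mathbb R$ contains no interval, some subarc is compactly contained in $\mathbb H$. Its image under $\psi$ stays away from $\gamma[u,\infty)$, so it is shared by $D'$ and $\mathbb H_q$.

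Thus $A$ occurs for this triple $(q,q',u)$. There are only countably many triples, so Step 2 shows that almost surely every double point in $\mathbb H$ is good.

*Step 4: the measure is nonzero.* Fix $t$, and extend $\tilde W_s=W_{t+s}-W_t$ to a two-sided Brownian motion of speed $\kappa$. Let $F_\varepsilon$ be the event that, for the SLE driven by $\tilde W_{-\varepsilon+\cdot}-\tilde W_{-\varepsilon}$, the set $\mathcal D_\varepsilon$ has nonzero content measure.

By scaling, $\mathbb P(F_\varepsilon)$ does not depend on $\varepsilon$. It is positive by Step 1, because the intensity in Theorem 3(a) is positive and $(S,T)$ contains a rational time. By conformal covariance, $F_\varepsilon\subset F_{\varepsilon'}$ almost surely when $\varepsilon<\varepsilon'$. So all the events $F_\varepsilon$ agree almost surely, and they are invariant under Brownian scaling. By ergodicity, $\mathbb P(F_t)=1$. ∎
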